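# A short proof that the Littlewood–Richardson commuters coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilov and Koshevoy proved that five bijections realising the symmetry $c_{\lambda\mu}^\nu=c_{\mu\lambda}^\nu$ are equal: their array commuter, the Henriques–Kamnitzer octahedron commuter, and the Pak–Vallejo maps $\rho_1,\rho_2,\rho_2'$. We prove this, including the real-valued case, directly from the definitions. All five maps are given by one closed formula, which records the Greene invariants of the bottom rows of the input.

## 1. Introduction

**Previous results.** Pak and Vallejo [PV, Conjecture 1] conjectured that tableau switching $\rho_1$ agrees with two maps $\rho_2,\rho_2'$ built from evacuation. Henriques and Kamnitzer [HK] defined a commuter HK on hives by the octahedron recurrence. Using Bender–Knuth moves, they related it to evacuation and to the crystal commuter. Danilov and Koshevoy [DK1, Theorem 4] proved that all these maps agree with their array commuter Com. Their proof uses four substantial inputs:

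- the theory of arrays [DK2], built on the commutation of horizontal and vertical operators;
- the propagation of discrete concavity by the octahedron recurrence [DK1, Theorem 1], whose proof is in a separate paper;
- a functional form of the RSK correspondence [DK1, Theorem 2];
- the factorisation of switching into three evacuations [PV].

Azenhas [Az] gave another approach to the coincidence, through Sagan–Stanley internal insertion; see also [AKT]. It covers a further map $\rho_3$, which is not part of the Danilov–Koshevoy theorem and is not treated here.

**What is new.** We prove the full Danilov–Koshevoy theorem without these four inputs and without crystals. The idea is to stop the switching after each row. Once a tableau has slid into all inner cells below row $q$, its first $q$ rows are untouched and its remaining rows are rectified. This gives a closed formula for $\rho_1$. Com passes through the same intermediate shapes, and $\rho_2'$ is the same formula with a matrix transposed. For HK, the formula extends to an explicit solution of the recurrence. The formula can be deduced from the theorem afterwards, but I have not seen it used to prove it.

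The only tools are two classical lemmas on jeu de taquin, both proved in Section 3. We take for granted only what the statement presupposes, namely that the constructions in Section 2 are well defined.

## 2. Definitions and statement

### Tableaux and matrices

Tableaux are semistandard, possibly skew, and drawn in English notation. *Straight* means not skew. We write $T[q]$ for the partition formed by the inner shape of $T$ together with its letters $\le q$.

The *matrix* of a tableau has as its entry $c_{ji}$ the number of letters $i$ in row $j$. All matrices are nonnegative. For an interval $I$, let $c_I$ consist of the rows of $c$ indexed by $I$, and $c|_I$ of the columns indexed by $I$. Likewise $T|_I$ consists of the letters of $T$ that lie in $I$. We write $c^\top$ for the transpose and $*c$ for the rotation by $180^\circ$. A real matrix is *tight* if
$$\sum_{s\le i}c_{j+1,s}\le\sum_{s<i}c_{js}\qquad\text{for all }i,j.$$
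The integer tight matrices are exactly the matrices of straight tableaux.

A *slide* starts with a hole at a corner of the inner shape. The hole is repeatedly exchanged with the smaller of the entries below it and to its right (the one below in a tie), until it vacates an outer corner. To *rectify* is to slide until the tableau is straight. The rule gives at once:

**(S)** If all letters of $U$ are smaller than all letters of $V$, then a slide of $U\cup V$ is a slide of $U$ followed by the slide of $V$ into the cell that $U$ vacated.

### Standard pairs and hives

A *standard pair* $(\lambda,b)$ consists of $\lambda\in\mathbb R_{\ge0}^n$ and a real $n\times n$ matrix $b$ such that $(\operatorname{diag}\lambda\mid b)$ and $b^\top$ are tight. Its *type* is $(\lambda,\mu,\nu)$, where $\mu$ lists the column sums of $b$ and $\nu-\lambda$ lists the row sums. Since $b$ is lower triangular, the pair is determined by its *hive*
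$$f(i,j)=\lambda_1+\dots+\lambda_j+\sum_{r\le j,\ s\le i}b_{rs}\qquad(0\le i\le j\le n).$$
An integer standard pair is the same thing as a Littlewood–Richardson (LR) tableau $T$ of shape $\nu/\lambda$ and weight $\mu$, with matrix $b$. In that case $f(i,j)$ is the sum of the first $j$ parts of $T[i]$. As in [DK1], we identify these descriptions.

### The five maps

**Switching** [BSS, PV]. Let $Y_\lambda$ be the tableau of shape $\lambda$ whose row $j$ is filled with $j$'s. Slide $T$ into the cells of $Y_\lambda$, bottom row first and each row from right to left. Move each displaced letter of $Y_\lambda$ to the cell vacated by its slide. The moved letters form $\rho_1(T)$.

**The maps $\rho_2,\rho_2'$** [PV]. Let $S$ be a straight tableau in the alphabet $[1,\ell]$. Its *evacuation* $\xi S$ is the straight tableau for which $(\xi S)[\ell-q]$ is the shape of the rectification of $S|_{(q,\ell]}$. For an LR tableau $T$, let $\tau T$ be the straight tableau with matrix $b^\top$, and let $\gamma T$ be the straight tableau with
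$$(\gamma T)[n-q]=(T[q]_{q+1},\dots,T[q]_n).$$
The first $q$ parts of $T[q]$ are $\nu_1,\dots,\nu_q$, so $\gamma$, like $\tau$, is injective on LR tableaux of a given type. Put
$$\rho_2=\tau^{-1}\xi\gamma,\qquad \rho_2'=\gamma^{-1}\xi\tau,$$
where the inverses are taken in type $(\mu,\lambda,\nu)$.

**The array commuter** [DK1, §§5, 6, 9]. The operation $\mathbf D_j$ changes only rows $j$ and $j+1$ of a matrix $c$. It keeps the column sums, and makes the first $i$ entries of row $j$ add up to
$$\max_{t\le i}\,(c_{j+1,1}+\dots+c_{j+1,t}+c_{j,t}+\dots+c_{j,i}).\tag{1}$$
If $c$ has $m$ rows, its *condensation* is the tight matrix $\mathbf Dc=(\mathbf D_1\cdots\mathbf D_{m-1})^m c$.

Let $a$ be the $n\times n$ matrix with $a_{ji}=\lambda_{n+j-i}-\lambda_{n+j-i+1}$, where $\lambda_r=0$ for $r>n$. This is the array $\mathbf R(\operatorname{diag}\lambda)$ of [DK1]. For integer $\lambda$ it is the matrix of the tableau $A_\lambda$ of shape $\lambda$ in which each column of height $h$ reads $n-h+1,\dots,n$. Write $\mathbf D(*(a\mid b))=(a'\mid b')$. Then
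$$\mathrm{Com}(\lambda,b)=(\text{row sums of }a',\ b').$$

**The octahedron commuter** [HK, §4]. Consider the integer points $(x,y,t)$ with $x,y\ge0$, $\;x+y\le t\le 2n-x-y$ and $t\equiv x+y \pmod 2$. On the bottom face put $F(n-j,\,j-i,\,n-i)=f(i,j)$. Extend $F$ by
$$F(x,y,t+1)+F(x,y,t-1)=\max\left\{\begin{array}{l}F(x+1,y,t)+F(x-1,y,t),\\ F(x,y+1,t)+F(x,y-1,t)\end{array}\right\}.$$
A sum involving a negative coordinate is omitted, and for $x=y=0$ the right side is $F(1,0,t)+F(0,1,t)$. The result is read on the top face:
$$\mathrm{HK}(f)(i,j)=F(j-i,\,i,\,2n-j)-F(0,0,2n).$$

### The theorem

A *chain* in a matrix is a set of positions, none of which is strictly below and strictly to the right of another. The *Greene invariant* $g_k(c)$ is the largest sum of entries over a union of $k$ chains, and $g_0=0$. Put
$$\sigma(c)=(g_1-g_0,\ g_2-g_1,\ \dots).$$
For a tableau, $g_k$ and $\sigma$ refer to its matrix. Each row is a chain, so $g_k(c)$ is the sum of all entries when $c$ has at most $k$ rows.

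**Theorem.** *Let $(\lambda,b)$ be a real standard pair of type $(\lambda,\mu,\nu)$, with hive $f$. Then*
$$f^\star(q,q+k)=\nu_1+\dots+\nu_q+g_k\big(b_{(q,n]}\big)\qquad(q,k\ge0,\ q+k\le n)$$
*is a hive of type $(\mu,\lambda,\nu)$, and $f^{\star\star}=f$. Both $\mathrm{Com}$ and $\mathrm{HK}$ send $f$ to $f^\star$. If the pair is integral, so do $\rho_1$, $\rho_2$ and $\rho_2'$.*

For an LR tableau $T$, the formula says that the image $T^\star$ is given by
$$T^\star[q]=\big(\nu_1,\dots,\nu_q,\ \sigma(b_{(q,n]})\big)\qquad(0\le q\le n).\tag{$\star$}$$

**Example.** In [DK1, §9], $\lambda=(3,2,0)$, $\nu=(6,5,4)$, and $b$ has rows $(3,0,0)$, $(1,2,0)$, $(1,2,1)$. For $q=0,1,2$ we find $\sigma(b_{(q,3]})=(5,4,1),\ (5,2),\ (4)$. Hence $T^\star[q]=(5,4,1),\ (6,5,2),\ (6,5,4)$, which is the tableau computed there.

## 3. Two classical lemmas

In this section all matrices are integral. The first lemma goes back to Knuth [Kn], Greene [Gr] and Schützenberger. Its proof is the standard one; compare [Fu, Chapters 2–3].

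**Lemma 1.**

(a) *$\sigma(c)=\sigma(c^\top)=\sigma(*c)$.*

(b) *If $S$ is a straight tableau, then $\sigma(S)$ is its shape.*

(c) *For every interval $I$, slides and $\mathbf D$ preserve $\sigma(c|_I)$.*

*In particular, every rectification of a tableau $T$ has shape $\sigma(T)$.*

*Proof.* (a) Both symmetries send chains to chains.

For the rest, write row $j$ of $c$ as $1^{c_{j1}}2^{c_{j2}}\cdots$ and concatenate the rows from bottom to top. Then $g_k(c)$ is the largest total length of $k$ disjoint weakly increasing subsequences of this word.

(b) Such a subsequence meets each column of $S$ at most once, so the first $k$ rows are optimal.

(c) Consider the Knuth moves on three consecutive letters:
$$xzy\equiv zxy\quad(x\le y<z),\qquad yxz\equiv yzx\quad(x<y\le z).$$
Deleting the letters outside $I$ turns a Knuth move into a Knuth move or an equality. So it suffices to prove the next three claims.

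*Knuth moves preserve $g_k$.* Every weakly increasing subsequence of $\cdots zxy\cdots$ is also one of $\cdots xzy\cdots$. In the other direction, the only obstacle is a subsequence $u\,xz\,v$. If $y$ is unused, replace $z$ by $y$. If $y$ lies in another subsequence $u'y\,v'$, replace the two by $u\,xy\,v'$ and $u'z\,v$. The second move follows by reversing both the word and the alphabet.

*Slides are products of Knuth moves.* Let $uzv$ be weakly increasing, with $z$ a letter. If a letter $y<z$ is at least as large as all letters of $u$, then $y$ *bumps* $z$:
$$uzv\,y\equiv uzy\,v\equiv z\,uyv.$$
Here the second move carries $y$ past $v$, and then the first carries $z$ past $u$. Now, a horizontal step of a slide does not change the word. A vertical step has the form
$$\begin{matrix}u&\bullet&u'\\ v&x&v'\end{matrix}\quad\longrightarrow\quad\begin{matrix}u&x&u'\\ v&\bullet&v'\end{matrix}$$
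where $u$ begins the upper row, $v'$ ends the lower row, and vertically aligned words have equal length. Insert the letters of $uu'$ one at a time into $vxv'$. Each bumps the letter that stood below it. Thus $vxv'\,uu'\equiv vv'\,uxu'$, as required.

*Each $\mathbf D_j$ is a product of Knuth moves.* Realise rows $j,j+1$ of $c$ as a two-row skew tableau and rectify it. By (b) and the first two claims, the number of letters $\le i$ in the new top row is $g_1$ of the first $i$ columns of these two rows. This is exactly (1), so $\mathbf D_j$ is this rectification. ∎

The second lemma is the Bender–Knuth description of jeu de taquin [Ga, KB], written in partial sums. Its link with the octahedron recurrence was observed in [HK]. For related identities on path weights, see [FHT].

**Lemma 2.** *Let $c$ have $m\ge2$ columns, and write $g_k[i,j]=g_k(c|_{[i,j]})$. For $k\ge1$,*
$$g_k[1,m-1]+g_k[2,m]=\max\big\{g_k[1,m]+g_k[2,m-1],\ \ g_{k+1}[1,m]+g_{k-1}[2,m-1]\big\}.$$

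*Proof.* By Lemma 1 we may assume that $c$ is the matrix of a straight tableau. Let $\omega$ be its shape, $\beta$ the shape filled by its letters $<m$, and $\alpha=\sigma(c|_{[2,m-1]})$. Erase the 1's and rectify, so that the holes start in row 1, from right to left. By (S), each hole first crosses the letters $2,\dots,m-1$, vacating a cell of $\beta/\alpha$, and then crosses the $m$'s.

In the first stage, each hole descends at least as far as the previous one. Indeed, suppose the previous hole stepped from $(j,t)$ to $(j+1,t)$. It left at $(j,t)$ an entry at least as large as the one at $(j+1,t-1)$. So if the next hole is in row $j$ to the left of column $t$, it also steps down, and does so to the left of column $t$. Induction on $j$ proves the claim. Hence the cells of $\beta/\alpha$ are vacated row by row from the top, each row from right to left.

In the second stage, a hole can step down only at its first step, because no column contains two $m$'s. So only the holes starting at $(k,t)$, for $t=\beta_k,\dots,\alpha_k+1$, can lift an $m$ from row $k+1$ to row $k$. When their turn comes, all earlier holes have ended in rows $\le k$, so row $k+1$ still has length $\omega_{k+1}\le\beta_k$. Those with $t>\omega_{k+1}$ have nothing below them, and each of the others lifts an $m$.

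The number of $m$'s in the first $k$ rows therefore grows by $\max(0,\omega_{k+1}-\alpha_k)$. By Lemma 1, this says
$$g_k[2,m]-g_k[2,m-1]=g_k[1,m]-g_k[1,m-1]+\max(0,\ \omega_{k+1}-\alpha_k).$$
Substitute $\omega_{k+1}=g_{k+1}[1,m]-g_k[1,m]$ and $\alpha_k=g_k[2,m-1]-g_{k-1}[2,m-1]$. ∎

## 4. Proof of the theorem

In Steps 1–5 the pair is integral, with LR tableau $T$. The proof rests on one observation.

> **Observation.** Slide $T$, in any admissible order, into exactly those cells of $\lambda$ that lie below row $q$. Then its outer shape becomes $(\nu_1,\dots,\nu_q,\sigma(b_{(q,n]}))$.

Indeed, holes move only down and to the right. So these slides leave the first $q$ rows alone and rectify the tableau formed by the other rows, whose matrix is $b_{(q,n]}$.

### Step 1. Switching

Stop the switching when all letters $>q$ of $Y_\lambda$ have been moved. These letters are now in their final cells, so the current outer shape of $T$ is $\rho_1(T)[q]$. By the Observation, $T^\star:=\rho_1(T)$ satisfies $(\star)$.

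### Step 2. The array commuter

Let $S$ be a straight tableau in the alphabet $[1,\ell]$, with matrix $s$. By Lemma 1, the straight tableau $S'$ with matrix $\mathbf D(*s)$ satisfies
$$\sigma(S'|_I)=\sigma(S|_{\ell+1-I})\qquad\text{for every interval }I.\tag{2}$$
Taking initial intervals shows that $S'=\xi S$. Applying (2) twice shows that $\xi^2=\mathrm{id}$.

Now take $S=A_\lambda\cup T$, with the letters of $T$ raised by $n$. Its matrix is $(a\mid b)$. Thus $\xi S=A'\cup\mathrm{Com}(T)$, where $A'$ has matrix $a'$. So $\mathrm{Com}(T)[q]=(\xi S)[n+q]$ is the shape of the rectification of
$$A_\lambda|_{(n-q,n]}\cup T.$$
The entry $a_{ji}$ depends only on $j-i$. Hence reflection in the antidiagonal carries the last $q$ columns of $a$ to its first $q$ rows. By Lemma 1, the tableau $A_\lambda|_{(n-q,n]}$ therefore rectifies to shape $(\lambda_1,\dots,\lambda_q)$.

In doing so it vacates exactly the cells of $\lambda$ below row $q$, and by (S), $T$ slides into those cells. The Observation gives $\mathrm{Com}(T)[q]=T^\star[q]$ for all $q$. So $\mathrm{Com}(T)=T^\star$.

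### Step 3. The map is an involution on LR tableaux

By (2), $A'$ has shape $\sigma(b)=\sigma(b^\top)=\mu$ and weight $(\mu_n,\dots,\mu_1)$. Its $\mu_1$ letters $n$ must end its $\mu_1$ columns. Removing them and repeating gives $A'=A_\mu$.

Also by (2), $T^\star$ has weight $\lambda$ and $\sigma(T^\star)=\sigma(A_\lambda)=\lambda$. So it rectifies to $Y_\lambda$, and $g_1(b'|_{[i,i+1]})=\lambda_i$ by Lemma 1(c). The chain that climbs column $i$ up to row $j$ and then continues up column $i+1$ gives
$$\sum_{r\ge j}b'_{ri}+\sum_{r\le j}b'_{r,i+1}\le\lambda_i=\sum_r b'_{ri}.$$
This says that $b'^\top$ is tight. Hence $T^\star$ is an LR tableau of type $(\mu,\lambda,\nu)$, and by $(\star)$ its hive is $f^\star$.

We have shown that $\xi(A_\lambda\cup T)=A_\mu\cup T^\star$. Since $\xi^2=\mathrm{id}$, it follows that $T^{\star\star}=T$.

### Step 4. The maps $\rho_2'$ and $\rho_2$

By $(\star)$ and Lemma 1,
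$$(\gamma T^\star)[n-q]=\sigma(b_{(q,n]})=\sigma\big(b^\top|_{(q,n]}\big)=(\xi\tau T)[n-q].$$
So $\gamma T^\star=\xi\tau T$, that is, $\rho_2'(T)=T^\star$. Replacing $T$ by $T^\star$ and applying $\xi$ gives $\xi\gamma T=\tau T^\star$, that is, $\rho_2(T)=T^\star$.

### Step 5. The octahedron commuter

We write down the solution of the recurrence. Parametrise its domain by
$$(x,y,t)=(r-p-k,\ k,\ 2n-p-r),\qquad 0\le p\le r\le n,\quad 0\le k\le r-p.$$
Put $G_k(p,r)=g_k(b'_{(p,r]})$, where $b'$ is the matrix of $T^\star$, and define
$$F(x,y,t)=G_k(p,r)+(\nu_1+\dots+\nu_p)-(\mu_{r+1}+\dots+\mu_n).$$

*Bottom face ($r=n$).* Here $F=f^{\star\star}(p,p+k)=f(p,p+k)$, as prescribed.

*Recurrence.* We check the equation that determines the point $(p,r,k)$, for $r<n$. If $p<r$, the terms in $\mu$ and $\nu$ cancel, and it reads
$$G_k(p,r)+G_k(p+1,r+1)=\max\left\{\begin{array}{l}G_k(p,r+1)+G_k(p+1,r),\\ G_{k+1}(p,r+1)+G_{k-1}(p+1,r)\end{array}\right\}.$$

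- For $0<k<r-p$, this is Lemma 2 for the transpose of $b'_{(p,r+1]}$.
- For $k=0$, only the first sum is present, and all terms are $0$.
- For $k=r-p$, only the second sum is present. Each term is then the total of its submatrix, and both sides count each row equally often.

If $p=r$, then $x=y=0$ and the equation reduces to $G_1(p,p+1)=\nu_{p+1}-\mu_{p+1}$. Both sides are the number of entries in row $p+1$ of $T^\star$.

*Top face ($p=0$).* The transpose of $b'_{(0,r]}$ is tight. By Lemma 1(a,b), $G_k(0,r)$ is the sum of the first $k$ columns of $b'_{(0,r]}$. This equals $f^\star(k,r)-(\mu_1+\dots+\mu_r)$, so
$$F(r-k,\ k,\ 2n-r)=f^\star(k,r)-(\mu_1+\dots+\mu_n).$$
Hence $\mathrm{HK}(f)=f^\star$.

### Step 6. Real pairs

The standard pairs of all types form a closed cone, defined by finitely many linear inequalities with integer coefficients. Positive multiples of its integer points are therefore dense in it. The maps Com, HK and $f\mapsto f^\star$ are built from linear maps and finite maxima, so they are continuous and positively homogeneous. The assertions of the theorem about these three maps thus extend from integer pairs to all real pairs. ∎
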